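\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qu}{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Majority bootstrap on the hypercube: a short proof]{A short proof of the threshold for majority bootstrap percolation on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infect each vertex of the hypercube $Q_n$ independently with probability $p$, and then repeatedly infect any vertex at least half of whose neighbours are infected. Balogh, Bollob\'as and Morris proved that the critical probability for infecting the whole cube is
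$\frac12-\frac12\sqrt{\log n/n}+O\big(\log\log n/\sqrt{n\log n}\big)$, with explicit constants in the error term.

We give a short proof of their theorem. Both bounds come from one consequence of H\"older's inequality, which Koval and Peres recently applied to tori. The same tools give a short proof of the companion theorem on $d$-regular graphs. They also show that the third term for the hypercube is $(\log 2\pi-2+o(1))/(4\sqrt{n\log n})$, which disproves a conjecture of Balogh, Bollob\'as and Morris.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that every vertex of a graph is in one of two states, and revises its state by counting the states of its neighbours. Rules of this kind are used to model magnets, neurons and the spread of opinions. \emph{Bootstrap percolation}, which goes back to Chalupa, Leath and Reich~\cite{CLR}, is the case in which the states are `healthy' and `infected', and infection is irreversible.

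Formally, let $G$ be a finite graph, let $r>0$, and write $\Gamma(v)$ for the neighbourhood of a vertex $v$. Given $A\subset V(G)$, put $A^{(0)}=A$ and
$$A^{(j+1)}\;=\;A^{(j)}\cup\big\{v:|\Gamma(v)\cap A^{(j)}|\ge r\big\}.$$
We say that $A$ \emph{percolates} if $A^{(j)}=V(G)$ for some $j$. The \emph{majority} process on a $d$-regular graph is the case $r=d/2$, where $d$ may be odd or even. In this paper $A$ always contains each vertex independently with probability $p$, and the \emph{critical probability} is
$$p_c(G,r)\;=\;\sup\big\{p:\Pr(A\text{ percolates})\le 1/2\big\}.$$
Logarithms are natural, and `whp' means with probability tending to $1$.

For grids of fixed dimension, the order of $p_c$ was found by Aizenman and Lebowitz~\cite{AL} when $r=2$, and by Cerf and Manzo~\cite{CM} in general. Its asymptotic value was found by Holroyd~\cite{Hol} in the plane, and by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} in all dimensions.

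At the other extreme lies the hypercube $Q_n$. Balogh, Bollob\'as and Morris~\cite{BBM} considered the majority process on $Q_n$ with
\begin{equation}\label{plambda}
p\;=\;\frac12-\frac12\sqrt{\frac{\log n}{n}}+\frac{\lambda\log\log n}{\sqrt{n\log n}}.
\end{equation}
They proved that whp $A$ percolates if $\lambda>1/2$, and fails to percolate if $\lambda\le-2$. Their upper bound on $p_c$ follows the process for eleven rounds, using a second moment calculation and partitions of spheres into well-separated sets. Their lower bound is a union bound over sets that witness a late infection, and needs a count of $3$-uniform hypergraphs with large codegrees.

Collares, Erde, Geisler and Kang~\cite{CEGK1,CEGK2} extended this strategy to many other graphs, and in~\cite{CEGK2} they replaced $\lambda\le-2$ by $\lambda<-1/4$. Zhu~\cite{Zhu} adapted it to thresholds $r=n^{\alpha+o(1)}$ with $0<\alpha<1$, and there reduced the eleven rounds to five. Most recently, Koval and Peres~\cite{KP} determined the limiting critical probability, and a first correction to it, for high-dimensional tori. One of their tools is a tail bound for sums of indicators in which each underlying random bit is used only a few times.

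We shall show that this tail bound, together with the normal approximation to the binomial distribution, is enough for both halves of the hypercube theorem. Each half then takes less than a page.

Section~\ref{results} contains the statements, and an account of which ideas are borrowed. Section~\ref{tools} lists the tools, and Sections~\ref{upper} and~\ref{lower} prove the hypercube theorem. Sections~\ref{dregsec} and~\ref{thirdsec}, which that proof does not use, treat $d$-regular graphs and the third term of $p_c$. Section~\ref{qusec} poses two questions, and the tools are proved in an appendix.

\section{Main Results}\label{results}

Our first aim is the following theorem. It contains Theorem~1 of~\cite{BBM}, in which the first case is restricted to $\lambda\le-2$. (We use the numbering of the arXiv version of~\cite{BBM}.)

\begin{thm}\label{cube}
Fix $\lambda\in\RR$ and define $p$ by \eqref{plambda}. In the majority process on $Q_n$, as $n\to\infty$,
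$$\Pr(A\textup{ percolates})\;\to\;\begin{cases}0&\textup{if }\lambda<0,\\ 1&\textup{if }\lambda>1/2.\end{cases}$$
Consequently, for every $\eps>0$ and all sufficiently large $n$,
$$-\eps\;\le\;\frac{\sqrt{n\log n}}{\log\log n}\left(p_c(Q_n,n/2)-\frac12+\frac12\sqrt{\frac{\log n}{n}}\right)\;\le\;\frac12+\eps.$$
\end{thm}

The other theorem of~\cite{BBM} concerns regular graphs in which few edges lead back towards any given vertex. Write $S(x,i)$ for the set of vertices at distance exactly $i$ from $x$.

\begin{thm}\label{dreg}
Let $G$ run through a sequence of $d$-regular graphs with $d\to\infty$, and let $N=|V(G)|$. Let $k,f_1,\dots,f_k$ be positive integers, which may depend on $G$, with $\max_i f_i=o\big(d/(k\log d)\big)$. Suppose that
$$|S(x,i)\cap\Gamma(y)|\le f_i\qquad\text{whenever $1\le i\le k$ and $\dist(x,y)\ge i$,}$$
and that, for some $\omega\to\infty$,
$$\log N\;\le\;\frac{d^k}{(\omega k)^k\,f_1\cdots f_k}.$$
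Then $p_c(G,d/2)=1/2+o(1)$.
\end{thm}

Theorem~2 of~\cite{BBM} has $f_{k-1}+f_k$ in place of the last factor $f_k$, so it is a special case. For completeness we also deduce its application to the torus $\Z_n^d$, although~\cite{KP} now gives much more.

\begin{cor}\label{torus}
If $d\to\infty$, $n\ge3$ and $\log\log n=O\big(\sqrt{d/\log d}\big)$, then $p_c(\Z_n^d,d)=1/2+o(1)$.
\end{cor}

With one extra iteration, the proof of Theorem~\ref{cube} identifies the third term exactly. To our knowledge this result is new.

\begin{thm}\label{third}
Let $a_*=(\log 2\pi-2)/4\approx-0.04$. Fix $a\in\RR$, and let
\begin{equation}\label{pa}
p\;=\;\frac12-\frac12\sqrt{\frac{\log n}{n}}+\frac{a}{\sqrt{n\log n}}.
\end{equation}
In the majority process on $Q_n$, whp $A$ percolates if $a>a_*$, and whp it does not if $a<a_*$.
\end{thm}

Thus the transition in \eqref{plambda} occurs at $\lambda=0$, and not at $\lambda=1/2$ as predicted by Conjecture~1 of~\cite{BBM}.

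The proofs rest on the following remark. View the vertices of $Q_n$ as subsets of $[n]=\{1,\dots,n\}$, and let each small set look only at its supersets. It loses just a few neighbours by doing so. In return, a set of size $k$ can influence at most $k$ of the upper neighbours of any vertex, and Chernoff's bounds survive this much dependence at the cost of a factor $k$ in the exponent.

For the upper bound, one round raises the density above $1/2$. Two applications of the tail bound then show that a vertex is healthy after the third round with probability $o(2^{-n})$. For the lower bound, we write down a small set which the infection cannot leave, and check this with three applications of the tail bound. There are no covariance calculations, partitions of spheres, or enumerations of witness sets.

Several ingredients are borrowed. The tail bound follows from an inequality of Finner~\cite{Fin}, and bounds of this type were proved by Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS}. The set that traps the infection, and the outward recursion that controls it, are due to Koval and Peres~\cite[Section~2.1]{KP}; in Section~\ref{lower} we run their argument on the cube at the critical scale. The device of lowering the threshold three times by about $\sqrt{n/\log n}$ is from~\cite{BBM}, as is the edge count in Section~\ref{dregsec}. Passing from a polynomially small failure probability to one of size $\exp(-cn\log n)$ is also the plan of Zhu's upper bound~\cite{Zhu}. Our contribution is the three-round proof of the upper bound, the resulting short proofs of Theorems~\ref{cube} and~\ref{dreg}, and Theorem~\ref{third}.

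\section{Tools}\label{tools}

The two lemmas of this section are standard, and their proofs are in the appendix. The \emph{state} of a vertex records whether it lies in $A$. A finite family of events is \emph{read-$k$} if each event is determined by the states of some set of vertices, and no vertex lies in more than $k$ of these sets.

\begin{lemma}\label{tail}
Let $X$ be the number of events that occur in a read-$k$ family.
\begin{enumerate}
\item[$(a)$] If $s>0$, $0<\rho\le1$ and $\Ex X\le\rho s$, then
$$\Pr(X\ge s)\;\le\;\big(\rho e^{1-\rho}\big)^{s/k}\;\le\;(e\rho)^{s/k}.$$
\item[$(b)$] If $\Ex X\ge\mu>0$ and $h\ge0$, then
$$\Pr(X\le\mu-h)\;\le\;\exp\left(-\frac{h^2}{2k\mu}\right).$$
\end{enumerate}
\end{lemma}

Note that $\rho e^{1-\rho}<1$ when $\rho<1$. For a vertex $y\subset[n]$ of $Q_n$, let
$$\Gamma^+(y)\;=\;\big\{y\cup\{i\}:i\in[n]\setminus y\big\}$$
be the set of its $n-|y|$ upper neighbours. Every set counts as a superset of itself.

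\begin{obs}\label{readk}
Suppose that, for each $z\in\Gamma^+(y)$, an event $E_z$ is determined by the states of the supersets of $z$ of size at most $k$. Then these events form a read-$k$ family.
\end{obs}

Indeed, a set of size at most $k$ contains at most $k$ of the sets $y\cup\{i\}$.

Finally we need one binomial estimate. From now on we write
$$\tau\;=\;\sqrt{n/\log n}.$$
Observe that \eqref{plambda} is the case $a=\lambda\log\log n$ of \eqref{pa}.

\begin{lemma}\label{binom}
Define $p$ by \eqref{pa}. Uniformly for $|a|,|b|\le(\log n)^{1/3}$ and integers $n-\log n\le m\le n$,
$$\Pr\big(\Bin(m,p)\ge n/2-b\tau\big)\;=\;\big(1+o(1)\big)\frac{e^{2(a+b)}}{\sqrt{2\pi n\log n}}.$$
\end{lemma}

\section{Proof of the upper bound in Theorem~\ref{cube}}\label{upper}

Consider the process in which only upper neighbours are counted: $B_0=A$, and
$$B_{j+1}\;=\;B_j\cup\big\{y:|\Gamma^+(y)\cap B_j|\ge n/2\big\}.$$
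By induction, $B_j\subset A^{(j)}$, and the event $y\in B_j$ is determined by the states of the supersets of $y$ of size at most $|y|+j$.

The next lemma says that once the density is slightly above $1/2$, two more rounds suffice. For Theorem~\ref{cube} we need only the case $k=3$.

\begin{lemma}\label{finish}
Let $2\le k=o(\sqrt{\log n})$, and suppose that
$$\Pr(z\in B_{k-2})\;\ge\;\frac12+\sqrt{\frac{\log n}{n}}$$
for every set $z$ of size $2$. Then $A^{(k)}=V(Q_n)$ whp.
\end{lemma}

\begin{proof}
Let $n$ be large and put $h=\frac12\sqrt{n\log n}$. Given a singleton $y$, let $X=|\Gamma^+(y)\cap B_{k-2}|$. By Observation~\ref{readk}, $X$ counts the events that occur in a read-$k$ family. Also
$$\Ex X\;\ge\;(n-1)\left(\frac12+\sqrt{\frac{\log n}{n}}\right)\;\ge\;\frac n2+h.$$
So Lemma~\ref{tail}$(b)$, with $\mu=n/2+h\le n$, gives
$$\Pr(y\notin B_{k-1})\;\le\;\Pr(X\le n/2)\;\le\;\exp\left(-\frac{h^2}{2kn}\right)\;=\;n^{-1/(8k)}\;=:\;q.$$

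Now let $Y$ be the number of singletons outside $B_{k-1}$. This again counts a read-$k$ family, and $\Ex Y\le nq$. Lemma~\ref{tail}$(a)$, with $s=n/2$ and $\rho=2q=o(1)$, gives
$$\Pr(\emptyset\notin B_k)\;\le\;\Pr(Y\ge n/2)\;\le\;(2eq)^{n/(2k)}\;=\;\exp\left(O(n)-\frac{n\log n}{16k^2}\right),$$
which is $o(2^{-n})$. Since $B_k\subset A^{(k)}$ and $Q_n$ is vertex-transitive, $\Pr(x\notin A^{(k)})=o(2^{-n})$ for every vertex $x$. The union bound completes the proof.
\end{proof}

\begin{cor}\label{uppercor}
If $p$ is given by \eqref{plambda} with $\lambda>1/2$, then $A^{(3)}=V(Q_n)$ whp.
\end{cor}

\begin{proof}
Let $|z|=2$. By Lemma~\ref{binom}, with $a=\lambda\log\log n$ and $b=0$,
\begin{align*}
\Pr(z\in B_1)&\;=\;p+(1-p)\,\Pr\big(\Bin(n-2,p)\ge n/2\big)\\
&\;=\;p+\Theta\big((\log n)^{2\lambda-1}\big)\sqrt{\frac{\log n}{n}}.
\end{align*}
As $2\lambda>1$, this exceeds $1/2+\sqrt{\log n/n}$ for large $n$. Apply Lemma~\ref{finish} with $k=3$.
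\end{proof}

\section{Proof of the lower bound in Theorem~\ref{cube}}\label{lower}

We begin with the trapping set of Koval and Peres. It works on any graph, and we shall use it again in Section~\ref{dregsec}.

\begin{lemma}\label{trap}
Consider the process with threshold $r$ on a graph with $N$ vertices, and let $p\le1/2$ and $t_1,\dots,t_k>0$. Let $D_0$ be a random set which contains every $y\notin A$ with $|\Gamma(y)\cap A|\ge r-(t_1+\dots+t_k)$, and put
$$D_j\;=\;\big\{y:|\Gamma(y)\cap D_{j-1}|\ge t_j\big\}\qquad(1\le j\le k).$$
Then
$$\Pr(A\textup{ percolates})\;\le\;\Ex|D_k|+\frac3N\sum_{j=0}^{k-1}\Ex|D_j|+\frac9N.$$
\end{lemma}

\begin{proof}
Let $U=A\cup D_0\cup\dots\cup D_{k-1}$, and suppose that $D_k=\emptyset$. A vertex outside $U$ has fewer than $r-(t_1+\dots+t_k)$ neighbours in $A$, and fewer than $t_j$ neighbours in $D_{j-1}$ for each $1\le j\le k$. It therefore has fewer than $r$ neighbours in $U$, so the infection never leaves $U$.

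Hence if $A$ percolates, then $|D_k|\ge1$, or $\sum_{j<k}|D_j|\ge N/3$, or $|A|\ge2N/3$. Apply Markov's inequality to the first two events, and Chebyshev's to the third.
\end{proof}

On the cube, three levels are enough. The reader interested only in Theorem~\ref{cube} may take $s=t=\tau$ below.

\begin{lemma}\label{stop}
Fix $0<\rho<1$. Suppose that $p\le1/2$, that $n^{2/5}\le s,t\le\sqrt n$, and that
\begin{equation}\label{hyp}
n(1-p)\,\Pr\big(\Bin(n-3,p)\ge n/2-s-2t-3\big)\;\le\;\rho(s-3).
\end{equation}
Then whp $A$ does not percolate in the majority process on $Q_n$.
\end{lemma}

\begin{proof}
Define $D_1,D_2,D_3$ as in Lemma~\ref{trap}, with $(t_1,t_2,t_3)=(s,t,t)$ and
$$D_0\;=\;\big\{y\notin A:|\Gamma(y)\cap A|\ge n/2-s-2t\big\}.$$
By vertex-transitivity, $\Pr(y\in D_j)$ does not depend on $y$. We shall bound it for a set $y$ of size $3-j$.

Call a set $y$ of size $3$ \emph{bad} if $y\notin A$ and $|\Gamma^+(y)\cap A|\ge n/2-s-2t-3$. For $j=1,2,3$ in turn, call a set of size $3-j$ \emph{bad} if at least $t_j-3$ of its upper neighbours are bad. Let $q_j$ be the probability that a given set of size $3-j$ is bad. Each of these sets has at most three lower neighbours, so by induction on $j$, every set of size $3-j$ in $D_j$ is bad. Thus $\Ex|D_j|\le2^nq_j$.

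Whether a set is bad is determined by the states of its supersets of size at most $4$. So for $j\ge1$, the number of bad upper neighbours of a set of size $3-j$ counts a read-$4$ family, and its mean is at most $nq_{j-1}$. Condition \eqref{hyp} says that $nq_0\le\rho(s-3)$; in particular $q_0\le n^{-1/2}$. For large $n$, three applications of Lemma~\ref{tail}$(a)$ give
\begin{align*}
q_1&\;\le\;\big(\rho e^{1-\rho}\big)^{(s-3)/4}\;\le\;\exp\big(-\Omega(n^{2/5})\big),\\
q_2&\;\le\;(enq_1)^{(t-3)/4}\;\le\;\exp\big(-\Omega(n^{4/5})\big),\\
q_3&\;\le\;(enq_2)^{(t-3)/4}\;\le\;\exp\big(-\Omega(n^{6/5})\big).
\end{align*}
By Lemma~\ref{trap}, the probability of percolation is at most
$$2^nq_3+3(q_0+q_1+q_2)+9\cdot2^{-n}\;=\;o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
The case $\lambda>1/2$ is Corollary~\ref{uppercor}. Let $\lambda<0$ and take $s=t=\tau$. By Lemma~\ref{binom}, with $a=\lambda\log\log n$ and $b=3+3/\tau$, the left-hand side of \eqref{hyp} is $O\big(\tau(\log n)^{2\lambda}\big)=o(\tau)$. So Lemma~\ref{stop} applies with $\rho=1/2$. The bounds on $p_c$ follow because the probability of percolation increases with $p$.
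\end{proof}

\begin{rmk}
Since $Q_{2d}$ is isomorphic to $\Z_4^d$, for even $n$ the bounds on $\Pr(y\in D_j)$ used here for $\lambda<0$ could also be extracted from~\cite[Lemma~2.1]{KP}. Allowing $s\ne t$ costs nothing, and it will give the sharp constant in Section~\ref{thirdsec}.
\end{rmk}

\section{Percolation on $d$-regular graphs}\label{dregsec}

In Theorem~\ref{dreg} a single estimate yields both bounds. Fix $0<\eps<1/2$, let $p=1/2\pm\eps$, and put $f_0=1$ and $t=\eps d/(2k)$. The hypotheses imply that $k\log d=o(d)$, and we take $d$ so large that $\omega\ge4/\eps$ and $f_i\le t/4$ for all $i$. Define
$$D_0=\Big\{y:\big||\Gamma(y)\cap A|-pd\big|\ge\frac{\eps d}2\Big\},\qquad D_j=\big\{y:|\Gamma(y)\cap D_{j-1}|\ge t\big\}.$$
By Lemma~\ref{tail} for independent events, there is a constant $c=c(\eps)>0$ such that, for large $d$ and all $m\le d$,
\begin{equation}\label{chern}
\Pr\big(|\Bin(m,p)-mp|\ge\eps d/4\big)\;\le\;e^{-2cd}.
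\end{equation}

\begin{lemma}\label{Dk}
Under the hypotheses of Theorem~\ref{dreg}, $\Ex|D_k|\to0$.
\end{lemma}

\begin{proof}
Put $M=(t/2)^k/(f_1\cdots f_k)$, so that $M\ge1$ and $\log N\le M$. Fix a vertex $x$. For $1\le i\le k$, a vertex of $S(x,i)$ has at most $f_{i-1}+f_i\le t/2$ neighbours outside $S(x,i+1)$, and $x$ itself has none outside $S(x,1)$.

Let $T_i=S(x,i)\cap D_{k-i}$. For $0\le i<k$, each vertex of $T_i$ has at least $t/2$ neighbours in $T_{i+1}$, and each vertex of $T_{i+1}$ has at most $f_i$ neighbours in $T_i$. Hence $|T_{i+1}|\ge|T_i|\,t/(2f_i)$, and so $x\in D_k$ implies $|T_k|\ge f_kM$.

For $y\in S(x,k)$, let $W_y=\Gamma(y)\cap S(x,k+1)$, and let $E_y$ be the event that $|W_y\cap A|$ differs from its mean by at least $\eps d/4$. Since $W_y$ omits at most $t/2\le\eps d/4$ neighbours of $y$, the event $E_y$ occurs whenever $y\in T_k$. These events form a read-$f_k$ family. By \eqref{chern}, the expected number that occur is at most $d^ke^{-2cd}\le e^{-cd-1}$. Lemma~\ref{tail}$(a)$, with $s=f_kM$ and $\rho=e^{-cd-1}$, gives $\Pr(x\in D_k)\le e^{-cdM}$. Therefore $\Ex|D_k|\le e^{M-cdM}\to0$.
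\end{proof}

\begin{proof}[Proof of Theorem~\ref{dreg}]
First let $p=1/2+\eps$. Every vertex outside $A^{(1)}$ lies in $D_0$, and every vertex outside $A^{(j+1)}$ has more than $d/2\ge t$ neighbours outside $A^{(j)}$. By induction, $V(G)\setminus A^{(j+1)}\subset D_j$. So $A^{(k+1)}=V(G)$ whp, by Lemma~\ref{Dk}.

Now let $p=1/2-\eps$. Then $d/2-kt=pd+\eps d/2$, so Lemma~\ref{trap} applies with $t_1=\dots=t_k=t$. Each vertex of $D_j$ is the start of a walk of length $j$ ending in $D_0$, so by \eqref{chern},
$$\frac1N\sum_{j<k}\Ex|D_j|\;\le\;\sum_{j<k}d^je^{-2cd}\;\le\;d^ke^{-2cd}\;\to\;0.$$
Together with Lemma~\ref{Dk} and $N>d$, this shows that whp $A$ does not percolate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torus}]
The torus is $2d$-regular. Suppose that $\dist(x,y)\ge i$ and that $y$ has a neighbour in $S(x,i)$. Then $y$ differs from $x$ in at most $i+1$ coordinates, and any such neighbour is obtained by changing one of them. So we may take $f_i=2(k+1)$ for all $i\le k$. Put $\omega=\sqrt{\log\log d}$ and $k=\lfloor\omega^{-1}\sqrt{d/\log d}\rfloor$. Then $f_i=o\big(d/(k\log d)\big)$, and for large $d$,
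$$\frac{(2d)^k}{(\omega k)^kf_1\cdots f_k}\;\ge\;(\log d)^k\;=\;\exp\Big(\big(1+o(1)\big)\omega\sqrt{d/\log d}\Big)\;\ge\;d\log n.$$
Theorem~\ref{dreg} now applies.
\end{proof}

\section{The third term}\label{thirdsec}

Fix $a$, and define $p$ by \eqref{pa}. Since $e^{2a_*+1}=\sqrt{2\pi}$, Lemma~\ref{binom} can be written as
\begin{equation}\label{map}
n(1-p)\,\Pr\big(\Bin(m,p)\ge n/2-b\tau\big)\;=\;\big(1+o(1)\big)\,\frac\tau2\,e^{2(a-a_*)+2b-1}.
\end{equation}
Informally, if each vertex has gained $b\tau$ infected neighbours so far, then \eqref{map} is its total gain one round later. This is the usual recursion for the process on a regular tree~\cite{CLR,BPP}. As $\frac12e^{2b-1}\ge b$, with equality at $b=1/2$, the limiting recursion has a fixed point exactly when $a\le a_*$. The lemmas above turn this into a proof.

\begin{proof}[Proof of Theorem~\ref{third}]
Suppose first that $a=a_*-3\eps$, where $\eps>0$, and take $s=\tau/2$ and $t=\eps\tau$. By \eqref{map} with $b=1/2+2\eps+3/\tau$, the left-hand side of \eqref{hyp} is $(1+o(1))e^{-2\eps}s$. So Lemma~\ref{stop} applies with $\rho=e^{-\eps}$, and whp $A$ does not percolate.

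Now suppose that $a=a_*+3\eps$. Let $n$ be large, and put $L=\log\log n$ and $k=\lceil L/\eps\rceil+3$. With $B_j$ as in Section~\ref{upper}, define
$$\beta_j\;=\;\frac n\tau\,\min_{|y|\le k-j}\Pr(y\in B_j\setminus A)\qquad(0\le j\le k).$$

\begin{claim}
If $j<k$ and $0\le b\le\min\{\beta_j,L\}$, then $\beta_{j+1}\ge\frac12e^{2b-1+2\eps}$.
\end{claim}

\begin{proof}[Proof of claim]
Let $|y|\le k-j-1$ and $X=|\Gamma^+(y)\cap(B_j\setminus A)|$. By Observation~\ref{readk}, $X$ counts a read-$k$ family, and $\Ex X\ge(n-k)b\tau/n\ge(b-\eps/2)\tau$. Hence
$$\Pr\big(X<(b-\eps)\tau\big)\;\le\;\exp\left(-\frac{\eps^2\tau}{8kL}\right)\;\le\;\frac1n.$$
(This is trivial if $b\le\eps$, and otherwise it is Lemma~\ref{tail}$(b)$ with $\mu=(b-\eps/2)\tau$ and $h=\eps\tau/2$.) If $y\notin A$, $|\Gamma^+(y)\cap A|\ge n/2-(b-\eps)\tau$ and $X\ge(b-\eps)\tau$, then $y\in B_{j+1}\setminus A$. So by \eqref{map}, with $m=n-|y|$ and $b-\eps$ in place of $b$,
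$$n\,\Pr(y\in B_{j+1}\setminus A)\;\ge\;\big(1+o(1)\big)\frac\tau2\,e^{2b-1+4\eps}-1\;\ge\;\frac\tau2\,e^{2b-1+2\eps},$$
uniformly in $j$, $b$ and $y$.
\end{proof}

Since $e^u\ge1+u$, the bound in the claim is at least $b+\eps$. By induction, $\beta_j\ge\min\{j\eps,L\}$, and so $\beta_{k-3}\ge L$. One more application of the claim gives $\beta_{k-2}\ge(\log n)^2/(2e)\ge2\log n$. Thus every set $z$ of size $2$ satisfies
$$\Pr(z\in B_{k-2})\;\ge\;p+2\sqrt{\frac{\log n}{n}}\;\ge\;\frac12+\sqrt{\frac{\log n}{n}}.$$
As $k=O(\log\log n)$, Lemma~\ref{finish} shows that $A$ percolates whp.
\end{proof}

\section{Further questions}\label{qusec}

Theorem~\ref{third} confines the transition to an interval of length $o(1/\sqrt{n\log n})$, but gives no lower bound on its length.

\begin{qu}
What is the width of the critical window for the majority process on $Q_n$?
\end{qu}

The first two terms of $p_c$ are known to be the same for a large class of $n$-regular graphs~\cite{CEGK1,CEGK2}. Since $a_*$ comes from a recursion on a tree, one may expect the same of the third.

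\begin{qu}
For which sequences of $n$-regular graphs does the conclusion of Theorem~\ref{third} hold?
\end{qu}

\section{Appendix: proofs of the tools in Section~\ref{tools}}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{tail}]
Let $F_1,\dots,F_m$ be non-negative functions of the states, with each state used by at most $k$ of them. We first prove Finner's inequality
$$\Ex\prod_iF_i\;\le\;\prod_i\big(\Ex F_i^k\big)^{1/k},$$
by induction on the number of states used. If there are none, it is trivial. Otherwise let $\Ex_v$ denote the average over the state of one vertex $v$, and put $G_i=(\Ex_vF_i^k)^{1/k}$. Then $G_i=F_i$ for the functions that do not use $v$. H\"older's inequality, applied to the at most $k$ others, gives $\Ex_v\prod_iF_i\le\prod_iG_i$. The functions $G_i$ satisfy the same hypothesis with one state fewer, and $\Ex G_i^k=\Ex F_i^k$. This completes the induction.

Now take $F_i=e^{\theta I_i/k}$, where $\theta\in\RR$ and $I_i$ is the indicator of the $i$th event. We obtain
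$$\Ex e^{\theta X/k}\;\le\;\prod_i\big(1+(e^\theta-1)\Ex I_i\big)^{1/k}\;\le\;\exp\big((e^\theta-1)\Ex X/k\big).$$
Both parts follow by Markov's inequality. For $(a)$, take $\theta=\log(1/\rho)\ge0$, so that
$$\Pr(X\ge s)^k\;\le\;\exp\big((1/\rho-1)\rho s-\theta s\big)\;=\;\big(\rho e^{1-\rho}\big)^s.$$
For $(b)$, take $\theta=-h/\mu\le0$. Then $(e^\theta-1)\Ex X\le(e^\theta-1)\mu\le(\theta+\theta^2/2)\mu$, so
$$\Pr(X\le\mu-h)^k\;\le\;\exp\big((\theta+\theta^2/2)\mu-\theta(\mu-h)\big)\;=\;e^{-h^2/(2\mu)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{binom}]
We use the de Moivre--Laplace theorem in the following form (see~\cite[Theorem~1.6]{RG}). If $\sigma^2=mp(1-p)\to\infty$, $u\to\infty$ and $u=o(\sigma^{1/3})$, then
$$\Pr\big(\Bin(m,p)\ge mp+u\sigma\big)\;=\;\big(1+o(1)\big)\frac{e^{-u^2/2}}{u\sqrt{2\pi}}.$$
In our case $\sigma^2=n/4+O(\log n)$, and we need
$$u\sigma\;=\;n/2-b\tau-mp\;=\;\tfrac12\sqrt{n\log n}-(a+b)\tau+O(\log n).$$
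Hence
$$u\;=\;\sqrt{\log n}-\frac{2(a+b)}{\sqrt{\log n}}+O\left(\frac{\log n}{\sqrt n}\right),\qquad u^2\;=\;\log n-4(a+b)+o(1).$$
Substituting gives the stated formula. It holds along every admissible sequence of parameters, and so it holds uniformly.
\end{proof}

\end{document}
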